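\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools,esint}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sr}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Fourth-order geometric flows without singularities]{Fourth-order geometric flows without singularities\\ in dimensions three and four}
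\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove global existence and smooth convergence for the $L^2$-gradient flow of $\int(1+|H|^2+\tau|A|^2)^{p/2}$, starting from any closed immersed submanifold of dimension $2\le n\le4$ and arbitrary codimension, for every $p>n$ and all small $\tau>0$. In these dimensions, and for this choice of norm on second fundamental forms, this answers a question of Mantegazza on singularity-free flows of fourth order. In every dimension, we also show that each regular homotopy class contains a smooth minimizer.
\end{abstract}

\maketitle

\noindent\underline{\smash{Keywords}}: higher-order geometric flows, curvature functionals, long-time existence, convergence, regularity of critical points.

\tableofcontents

\section{Introduction}

A gradient flow offers a canonical way of deforming a submanifold into an equilibrium of a geometric energy. For the deformation to succeed, the solution has to stay smooth for all time and then converge. For the most familiar energy, the area, the first requirement already fails, since every closed submanifold of Euclidean space becomes singular under mean curvature flow.

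Adding curvature to the energy changes the picture. Closed curves moving by the elastic flow, an equation of fourth order, never become singular \cite{Pol96,DKS02}. De Giorgi \cite{DG96} conjectured that the same is true in any dimension if the energy contains enough derivatives. Mantegazza \cite{Man02} proved this for the functionals $\int 1+|\nabla^m\nu|^2$ of $n$-dimensional hypersurfaces with unit normal $\nu$, when $m>\lfloor n/2\rfloor$. The price is the order of the equation, which is at least six for $n=3$ and at least eight for $n=4$.

To keep the order equal to four, one can raise the exponent instead of the number of derivatives. With this aim, Mantegazza proposed the functionals
\begin{equation}\label{eq:mantegazza}
\int 1+|A|^p\,d\mu\qquad\text{and}\qquad\int 1+|H|^p\,d\mu,\qquad p>n,
\end{equation}
where $A$ is the second fundamental form and $H=\tr A$, and he left the smoothness of their flows as an open problem in the last section of \cite{Man02}. To our knowledge, no fourth-order gradient flow of a curvature integral was known to be free of singularities in any dimension $n\ge3$.

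This paper provides such flows in dimensions three and four. Let $\Sigma$ be a closed connected manifold of dimension $n\geq2$. For an immersion $\varphi:\Sigma\to\R^N$ we consider
\begin{equation}\label{eq:energy}
\E(\varphi)\coloneqq\frac1p\int_\Sigma\bigl(1+|H|^2+\tau|A|^2\bigr)^{p/2}\,d\mu,\qquad p>n,\quad\tau>0.
\end{equation}
The norms $(|H|^2+\tau|A|^2)^{1/2}$ interpolate between the two choices in \eqref{eq:mantegazza}. As in \cite{KLL15}, the constant is placed inside the power, so that the equation remains parabolic at flat points. The main result is the following.

\begin{theorem}\label{thm:flow}
Let $2\le n\le4$, $N>n$ and $p>n$. There exists $\tau_0=\tau_0(n,N,p)>0$ such that the following holds for $0<\tau\le\tau_0$. For every smooth immersion $\varphi_0:\Sigma\to\R^N$, the $L^2$-gradient flow of $\E$ starting from $\varphi_0$ has a smooth solution for all $t\geq0$, unique up to reparametrization. After a time-dependent reparametrization, it converges smoothly to a critical point of $\E$ as $t\to+\infty$.
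\end{theorem}

The threshold $\tau_0$ does not depend on $\Sigma$ or on $\varphi_0$. The range of $p$ is optimal, because round spheres collapse in finite time when $1<p\le n$ (Remark~\ref{rmk:spheres}).

The energy controls the immersions in $W^{2,p}$, hence in $C^1$. When the energy is quadratic in the highest derivatives, a bound of this kind controls the leading coefficients of the equation. Here these coefficients depend on the curvature itself, and two new difficulties appear.

The first one is already present for stationary solutions. In the model equation on $\R^n$, neither the Hessian nor the associated stress solves a useful linear equation. We work with a mixed set of unknowns, made of one component of the stress and of the Hessian multiplied by $\sqrt\tau$. Both are harmonic up to an error of order $\sqrt\tau$, and together they control the natural excess. This leads to a pointwise bound for the curvature in terms of a potential of the velocity (Proposition~\ref{prop:potential}). The argument works in every dimension, and it has the following consequence.

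\begin{theorem}\label{thm:minimizers}
Let $N>n\geq2$, $p>n$ and $0<\tau\le\tau_0(n,N,p)$. Every $W^{2,p}$ immersion that is critical for $\E$ is smooth after reparametrization. Every regular homotopy class of immersions $\Sigma\to\R^N$ contains a smooth minimizer of $\E$.
\end{theorem}

The second difficulty is to bound the kinetic energy $K$, that is, the squared $L^2$-norm of the velocity. The good term in its evolution carries a weight over which we have little control, and discarding the weight only gives $K'\le C(1+K)^5$. This does not prevent blow-up. We combine it with a convexity inequality for $\E$, which shows that $K$ is almost decreasing on average:
\[
\frac1h\int_t^{t+h}K\le\frac54\bigl(1+K(t)\bigr)\qquad\text{for small }h .
\]
The size of the constant matters. It forces $K\le Ch^{-1/5}$ somewhere in each interval of length $h$, whereas blow-up within time $h$ would require $K\geq ch^{-1/4}$. Hence $K$ is bounded. For $n=4$ this bound is exactly critical for the potential estimate, and we close the gap with a reverse H\"older inequality in time.

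Two parts of Mantegazza's problem are not settled here. We do not treat the usual norm $|A|$, which formally corresponds to $\tau=+\infty$, and we do not treat the flow for $n\geq5$, where the kinetic energy is supercritical. The first restriction comes from a single elliptic estimate, see Remark~\ref{rmk:tau}.

\subsection{Comparison with the existing literature}
De Giorgi's original functionals involve derivatives of the squared distance function, and they were treated by Eminenti and Mantegazza \cite{EM04}. Their relation to mean curvature flow was studied in \cite{BMN07}. Mantegazza and Pozzetta \cite{MP22} proved that the flows of \cite{Man02} converge. All these energies are quadratic in the highest derivatives, and their order grows with the dimension. For energies that are superquadratic in the curvature, Blatt, Hopper and Vorderobermeier \cite{BHV22} studied flows of closed curves by means of a higher-order regularization.

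On the variational side, compactness under an $L^p$ bound on $A$ is due to Langer \cite{Lan85} for surfaces and to Breuning \cite{Breu15} in general. Mondino \cite{Mon14} obtained varifold minimizers of $\int|A|^p$ and $\int|H|^p$ in Riemannian manifolds. Kuwert, Lamm and Li \cite{KLL15} proved the smoothness of critical points of $\int(1+|A|^2)^{p/2}$ and $\int(1+|H|^2)^{p/2}$ for $n=2$; see also \cite{BR19}. These regularity proofs are two-dimensional, whereas Theorem~\ref{thm:minimizers} holds for every $n$.

Several of our tools have a history. Estimating the time derivative first, and then treating each time slice as an elliptic problem, is the method of Ne\v cas and \v Sver\'ak \cite{NS91} for parabolic systems in low dimension. For higher-order geometric flows, long-time existence has been derived from a bound on the kinetic energy by Garcke, Menzel and Pluda \cite{GMP20} for elastic networks, and by Benatti and Pluda \cite{BP26} for networks and energies of any order. The averaged inequality above is a substitute for the monotonicity of the speed along gradient flows of convex functionals \cite{Brez73}. We also use shifted Young functions as in \cite{DE08}, an exit-time argument from nonlinear potential theory \cite{KM13}, the level-set proof of Gehring's lemma \cite{Geh73}, and Simon's convergence argument \cite{Sim83}.

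\section{Immersions and normal graphs}\label{sec:graphs}

Throughout the paper $p>n\ge2$ and $p'=p/(p-1)$. We write $\jb X\coloneqq(1+|X|^2)^{1/2}$, and $\norm\cdot_q$ is the $L^q$-norm. For a symmetric bilinear map $X:\R^n\times\R^n\to\R^{N-n}$ we set
\[
F(X)\coloneqq\frac1p\bigl(1+|\tr X|^2+\tau|X|^2\bigr)^{p/2}.
\]

\subsection{The energy of a normal graph}
Let $\psi:\Sigma\to\R^N$ be a smooth reference immersion. Norms and integrals on $\Sigma$ refer to the metric induced by $\psi$, and $\nabla$ is the connection of its normal bundle. For a normal field $u$ we write $ju\coloneqq(u,\nabla u)$, and $\nabla^2u$ is the symmetrized Hessian. Let $\kappa\coloneqq\max|A_\psi|$, which is positive since $\Sigma$ is closed, and let
\[
|u|_\psi\coloneqq\max_\Sigma\bigl(\kappa|u|+|\nabla u|\bigr).
\]
Since $|d(\psi+u)-d\psi|\le|u|_\psi$, the map $\psi+u$ is an immersion if $|u|_\psi<1$. Let $J$ be its volume density relative to $\psi$, and let $\perp$ be the projection onto its normal spaces. We define a symmetric endomorphism $m=m(ju)$ of the normal bundle of $\psi$ by $m\eta\cdot\eta'=J\,\eta^\perp\cdot\eta'^\perp$. We fix $\varepsilon_0=\varepsilon_0(n,N)\in(0,1/4)$ such that
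\begin{equation}\label{eq:m}
\tfrac{19}{20}\le m\le\tfrac{21}{20}\qquad\text{whenever }|u|_\psi\le\varepsilon_0 .
\end{equation}
We set $\U_\psi\coloneqq\{u:|u|_\psi<\varepsilon_0\}$, which is convex, and we abbreviate $\E(\psi+u)$ to $\E(u)$.

\begin{lemma}\label{lem:structure}
In local coordinates and a local normal frame, with $\xi=(x,u,Du)$, the energy density of $u\in\U_\psi$ is $L(\xi,D^2u)$, where
\begin{equation}\label{eq:L}
L(\xi,X)=\rho(\xi)\,F\bigl(P(\xi)\,X(Q(\xi)\,\cdot\,,Q(\xi)\,\cdot\,)+X_*(\xi)\bigr).
\end{equation}
Here $\rho>0$, the matrices $P$ and $Q$ are invertible, and $\rho^{\pm1},P^{\pm1},Q^{\pm1},X_*$ are smooth, with bounds that depend only on $\psi$ and the chart. Consequently,
\begin{equation}\label{eq:growth}
L\geq c\jb X^p,\qquad L_{XX}\geq c\jb X^{p-2},\qquad|\partial_\xi^i\partial_X^lL|\le C_{i,l}\jb X^{p-l}.
\end{equation}
\end{lemma}

\begin{proof}
The second fundamental form of $\psi+u$ is $(D^2(\psi+u))^\perp$. We express it in orthonormal tangent and normal frames obtained by the Gram--Schmidt process, which depend smoothly on $\xi$. This gives \eqref{eq:L}. The matrix $P$ represents $\eta\mapsto\eta^\perp$ and is invertible by \eqref{eq:m}. The bounds hold because $\xi$ stays in a compact set. Since $\tau>0$, we have $D^2F\geq c\jb X^{p-2}$ and $|D^lF|\le C_l\jb X^{p-l}$, and \eqref{eq:growth} follows from the chain rule.
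\end{proof}

Covariant and coordinate derivatives differ by linear terms of lower order. We may thus also write $\E(u)=\int_\Sigma L(ju,\nabla^2u)$, with an integrand that satisfies \eqref{eq:growth}. In particular,
\begin{equation}\label{eq:W2p}
u\in\U_\psi\ \text{ and }\ \E(u)\le E\qquad\Longrightarrow\qquad\norm u_{W^{2,p}}\le C(\psi,E).
\end{equation}

\subsection{Compactness}
We use the following theorem of Langer \cite{Lan85} and Breuning \cite[Theorem 1.1]{Breu15}. If $p>n$, any sequence of $W^{2,p}$ immersions of $\Sigma$ with bounded volume and bounded $\int|A|^p$ has a subsequence that, after translations and reparametrizations, converges in $C^1$ to an immersion.

\begin{lemma}\label{lem:reference}
Let $\varphi_i$ be $W^{2,p}$ immersions with bounded energy. There are a subsequence and a smooth immersion $\psi$ such that, up to translations and reparametrizations, $\varphi_i=\psi+u_i$ with $u_i\in W^{2,p}$ and $|u_i|_\psi\le\varepsilon_0/2$. If $\varphi_i$ is smooth, so are $u_i$ and the reparametrization.
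\end{lemma}

\begin{proof}
Approximating the reparametrizations in the compactness theorem by smooth ones, we may assume that $\varphi_i\to\varphi$ in $C^1$. Let $\psi$ be a mollification of $\varphi$ at scale $\delta$ with an even kernel, performed in finitely many charts. With respect to a fixed metric on $\Sigma$, as $\delta\to0$ and for $i\geq i(\delta)$, we have
\[
\norm{\psi-\varphi_i}_{C^0}=o(\delta),\qquad\norm{\psi-\varphi_i}_{C^1}=o(1),\qquad\norm\psi_{C^2}=o(1/\delta).
\]
For each $y\in\Sigma$, the function $x\mapsto|\varphi_i(y)-\psi(x)|^2$ is then uniformly convex on $B_\delta(y)$. It has a unique critical point $\pi_i(y)$ in this ball, at distance $o(\delta)$ from $y$. By the implicit function theorem, $\pi_i$ is locally a smooth function of $\varphi_i$, and it is $o(1)$-close to the identity in $C^1$. Hence $\pi_i$ is a diffeomorphism with the regularity of $\varphi_i$. The field $u_i=\varphi_i\circ\pi_i^{-1}-\psi$ is normal to $\psi$, with $|u_i|=o(\delta)$ and $|du_i|=o(1)$. Since $\kappa=o(1/\delta)$, it suffices to fix $\delta$ small.
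\end{proof}

\section{Preliminary inequalities}

\subsection{Algebraic inequalities}
On any Euclidean space we consider the bijections
\[
\W(X)\coloneqq\jb X^{\frac{p-2}2}X,\qquad\Sr(X)\coloneqq\jb X^{p-2}X,
\]
and we set $\dd(X,Y)\coloneqq|\W(X)-\W(Y)|^2$. The inverse of $\W$ is Lipschitz. For $a\geq1$, let $\Phi_a(t)\coloneqq a^{p-2}t^2+t^p$, and let $\Phi_a^*$ be its convex conjugate, so that
\[
\Phi_a^*(s)\approx\min\{a^{2-p}s^2,\,s^{p'}\}.
\]
Here $\approx$ means equality up to constants that depend only on $p$. Both functions are convex, vanish at zero, and are doubling uniformly in $a$. Young's inequality therefore gives
\begin{equation}\label{eq:young}
st\le\delta\,\Phi_a(t)+C_\delta\,\Phi_a^*(s),\qquad st\le\delta\,\Phi^*_a(s)+C_\delta\,\Phi_a(t).
\end{equation}
Integration along the segment from $Y$ to $X$ yields the standard equivalences (see \cite{DE08})
\begin{equation}\label{eq:equiv}
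\dd(X,Y)\approx(\Sr(X)-\Sr(Y))\cdot(X-Y)\approx\Phi_{\jb Y}(|X-Y|)\approx\Phi^*_{\jb Y}(|\Sr(X)-\Sr(Y)|).
\end{equation}
In the same way, \eqref{eq:growth} implies
\begin{equation}\label{eq:convexL}
L(\xi,X)\geq L(\xi,Y)+L_X(\xi,Y)(X-Y)+c\,\dd(X,Y).
\end{equation}

The \emph{excess} of a function $X$ on a set $U$ is the number $e(X,U)\geq0$ given by
\[
e(X,U)^2\coloneqq\min_Y\fint_U\dd(X,Y)=\frac12\fint_U\fint_U\dd(X(x),X(y))\,dx\,dy.
\]
The minimum is attained when $\W(Y)$ is the mean of $\W(X)$. If $T$ is an injective affine map, then \eqref{eq:equiv} and the double integral formula show that
\begin{equation}\label{eq:affine}
C^{-1}e(X,U)\le e(TX,U)\le C\,e(X,U),
\end{equation}
where $C$ depends on $p$, on $|T0|$ and on the extreme singular values of $T$.

\subsection{Gagliardo--Nirenberg inequalities}
Sections $\eta$ of a vector bundle over $\Sigma$ satisfy \cite{Nir59}
\begin{equation}\label{eq:GN}
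\norm{j\eta}_r^2\le C\norm\eta_{q_0}\norm\eta_{W^{2,q_1}},\qquad\frac2r=\frac1{q_0}+\frac1{q_1},\quad2\le q_0\le\infty,\quad2\le q_1<\infty.
\end{equation}
If $n\le4$, the embeddings $H^1\subset L^4$ and $H^{1/2}\subset L^{8/3}$ give
\begin{equation}\label{eq:GN4}
\norm{j\eta}_4\le C\norm\eta_{H^2},\qquad\norm{j\eta}_{8/3}\le C\norm\eta_2^{1/4}\norm\eta_{H^2}^{3/4},\qquad\norm\eta_{8/3}\le C\norm\eta_2^{3/4}\norm\eta_{H^2}^{1/4}.
\end{equation}

\section{Derivation of the flow and short-time existence}

\subsection{Definition of the flow}
The velocity $V=V(\varphi)$ is defined by the first variation formula
\[
\frac d{d\varepsilon}\Big|_{\varepsilon=0}\E(\varphi+\varepsilon\eta)=-\int_\Sigma V\cdot\eta\,d\mu_\varphi.
\]
It is a normal field, since $\E$ is invariant under reparametrization.

\begin{definition}[Geometric gradient flow]
A solution to the gradient flow of $\E$ is a smooth family of immersions $\varphi_t$ such that $(\partial_t\varphi_t)^\perp=V(\varphi_t)$. Its \emph{kinetic energy} is $K(t)\coloneqq\int_\Sigma|V|^2\,d\mu_{\varphi_t}$.
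\end{definition}

Suppose that $\varphi_t=\psi+u(t)$ with $u(t)\in\U_\psi$, and set $z\coloneqq\partial_tu$ and $g\coloneqq mz$. The flow equation is equivalent to
\begin{equation}\label{eq:flow}
\E'(u)\eta=-\int_\Sigma g\cdot\eta\qquad\text{for all normal fields }\eta,
\end{equation}
and we have
\begin{equation}\label{eq:dissipation}
K=\int_\Sigma mz\cdot z=-\frac d{dt}\E(u).
\end{equation}

\subsection{Short-time existence and maximal solutions}
After integration by parts, \eqref{eq:flow} reads
\begin{equation}\label{eq:system}
\partial_tu+\mathcal A(ju,\nabla^2u)\nabla^4u=\mathcal B(ju,\nabla^2u,\nabla^3u),
\end{equation}
where $\mathcal A$ and $\mathcal B$ are smooth and $\mathcal B$ is a polynomial of degree two in $\nabla^3u$. By \eqref{eq:growth}, the principal symbol is the product of $m^{-1}$ and a symmetric positive definite matrix. Its eigenvalues are positive, so the system is parabolic in the sense of Petrovski\u\i.

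We recall two facts about linear systems of this type \cite{Sol65}. If the coefficients are continuous and $w$ vanishes at the initial time, then, for $1<q<\infty$ and with norms taken in space-time,
\begin{equation}\label{eq:Lq}
\norm{\partial_tw}_{L^q}+\norm w_{L^qW^{4,q}}\le C\norm{\partial_tw+\mathcal A\nabla^4w}_{L^q}.
\end{equation}
On time intervals of length at most one, $C$ depends on $\mathcal A$ only through its size, its parabolicity constant and its modulus of continuity. If the coefficients and the data belong to parabolic H\"older spaces, the system is uniquely solvable and Schauder estimates hold.

Choosing $\psi=\varphi_0$, the usual linearization and contraction argument gives a unique smooth solution of \eqref{eq:system} with $u(0)=0$ for a short time. Every solution of the geometric flow is a normal graph over its initial datum for a short time. Hence there is a maximal smooth solution on an interval $[0,T_{\max})$, unique up to reparametrization.

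\begin{lemma}\label{lem:persistence}
Given $\psi$ and $E$, there exists $h_*\in(0,1]$ with the following property. Let $\varphi_t$ be a solution on $[t_0,T)$ such that $\varphi_{t_0}=\psi+u_0$, with $|u_0|_\psi\le\varepsilon_0/2$ and $\E(u_0)\le E$. Then, up to reparametrization, $\varphi_t=\psi+u(t)$ with $u(t)\in\U_\psi$ for all $t<T$ with $t\le t_0+h_*$.
\end{lemma}

\begin{proof}
The map $(x,\eta)\mapsto\psi(x)+\eta$ is a local diffeomorphism on the subset $\{\kappa|\eta|<1\}$ of the normal bundle, and we lift $\varphi_t$ through it. As long as $|u(t)|_\psi\le\varepsilon_0$, the lift stays in a compact part of this subset and is uniformly transversal to the fibers. The graph representation therefore persists until $|u(t)|_\psi$ reaches $\varepsilon_0$. Before that time, \eqref{eq:m} and \eqref{eq:dissipation} give $\norm{u(t)-u_0}_2^2\le2E(t-t_0)$. By \eqref{eq:W2p} and the compactness of $W^{2,p}\subset C^1$, this implies $|u(t)-u_0|_\psi<\varepsilon_0/2$ if $t-t_0\le h_*(\psi,E)$.
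\end{proof}

\section{Elliptic estimates}

In this section the dimension $n\geq2$ is arbitrary.

\subsection{The model equation}
We consider pairs $Z=(Z_1,Z_2)$, where $Z_1\in\R^{N-n}$ and $Z_2$ is a symmetric bilinear map with values in $\R^{N-n}$. We split $\Sr(Z)=(\Sr_1(Z),\Sr_2(Z))$ accordingly. For fixed $Z_2$, the map $Z_1\mapsto\Sr_1(Z)$ is radial, strictly increasing along rays, and onto. Thus $(\Sr_1(Z),Z_2)$ is a global system of coordinates. The next lemma says that these coordinates control $\dd$.

\begin{lemma}\label{lem:mixed}
Fix $Z^0$, let $a=\jb{Z^0}$, and set
\[
\mathsf b(Z,Z')\coloneqq\Phi_a^*(|\Sr_1(Z)-\Sr_1(Z')|)+\Phi_a(|Z_2-Z_2'|).
\]
For every $\delta>0$ there is $C_\delta=C_\delta(p)$ such that
\[
\dd(Z,Z')\le\delta\,\dd(Z',Z^0)+C_\delta\,\mathsf b(Z,Z')\qquad\text{for all }Z,Z'.
\]
\end{lemma}

\begin{proof}
Write $S=\Sr(Z)$ and $S'=\Sr(Z')$. By \eqref{eq:equiv} and \eqref{eq:young},
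\begin{align*}
\dd(Z,Z')&\le C|S_1-S_1'|\,|Z-Z'|+C|S-S'|\,|Z_2-Z_2'|\\
&\le\delta'\bigl(\Phi_a(|Z-Z'|)+\Phi_a^*(|S-S'|)\bigr)+C_{\delta'}\,\mathsf b(Z,Z').
\end{align*}
By the doubling property and \eqref{eq:equiv}, the expression in parentheses is at most
\[
C\bigl(\dd(Z,Z^0)+\dd(Z',Z^0)\bigr)\le C\bigl(\dd(Z,Z')+\dd(Z',Z^0)\bigr).
\]
We choose $\delta'$ small and absorb the term $\dd(Z,Z')$.
\end{proof}

\begin{proposition}\label{prop:model}
There exist $\tau_0,\alpha_0>0$, depending only on $n,N,p$, with the following property. If $0<\tau\le\tau_0$ and $v\in W^{2,p}(B_r;\R^{N-n})$ is a weak solution of $\dv\dv DF(D^2v)=0$ in a ball $B_r\subset\R^n$, then
\[
e(D^2v,B_\varrho)\le C(n,N,p,\tau)\,(\varrho/r)^{\alpha_0}\,e(D^2v,B_r)\qquad\text{for }0<\varrho\le r.
\]
\end{proposition}

\begin{proof}
Assume $\tau\le1$, and set $Z\coloneqq(\Delta v,\sqrt\tau D^2v)$ and $S\coloneqq\Sr(Z)$. The equation and the definition of $Z$ give, in the sense of distributions,
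\begin{equation}\label{eq:pair}
\Delta S_1=-\sqrt\tau\,\dv\dv S_2,\qquad\Delta Z_2=\sqrt\tau\,D^2Z_1.
\end{equation}
By scaling, iteration and \eqref{eq:affine}, it suffices to take $r=1$ and to find $\lambda\in(0,1/2)$ such that $e(Z,B_\lambda)^2\le\frac12e_1^2$, where $e_1\coloneqq e(Z,B_1)$. Let $Z^0$ attain the minimum in the definition of $e_1$, and set $S^0=\Sr(Z^0)$ and $a=\jb{Z^0}$.

\emph{Step 1: harmonic approximation.} The components $T$ of $D^2\Delta^{-1}$ are bounded on $L^2(\R^n)$, $L^p(\R^n)$ and $L^{p'}(\R^n)$. Hence
\[
\int\Phi_a(|Tf|)\le C\int\Phi_a(|f|),\qquad\int\Phi^*_a(|Tf|)\le C\int\Phi^*_a(|f|),
\]
with $C$ independent of $a$. The first inequality is immediate. For the second one, we use the $L^2$ bound on the part of $f$ where $|f|\le a^{p-1}$ and the $L^{p'}$ bound on the rest. Define
\[
\zeta_1\coloneqq-\sqrt\tau\,\Delta^{-1}\dv\dv\bigl(\mathbf 1_{B_1}(S_2-S_2^0)\bigr),\qquad\zeta_2\coloneqq\sqrt\tau\,D^2\Delta^{-1}\bigl(\mathbf 1_{B_1}(Z_1-Z_1^0)\bigr).
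\]
By convexity and \eqref{eq:equiv},
\begin{equation}\label{eq:errors}
\int_{B_1}\Phi_a^*(|\zeta_1|)+\Phi_a(|\zeta_2|)\le C\sqrt\tau\,e_1^2 .
\end{equation}
By \eqref{eq:pair}, the functions $h_1\coloneqq S_1-S_1^0-\zeta_1$ and $h_2\coloneqq Z_2-Z_2^0-\zeta_2$ are harmonic in $B_1$. Therefore $M_i\coloneqq\norm{h_i}_{C^1(B_{1/2})}\le C\fint_{B_1}|h_i|$. Jensen's inequality, \eqref{eq:equiv} and \eqref{eq:errors} give
\begin{equation}\label{eq:harmonic}
\Phi_a^*(M_1)+\Phi_a(M_2)\le Ce_1^2 .
\end{equation}

\emph{Step 2: choice of a new center.} Let $Z^1$ be the point with coordinates
\[
\Sr_1(Z^1)=S_1^0+h_1(0),\qquad Z_2^1=Z_2^0+h_2(0).
\]
Lemma~\ref{lem:mixed}, applied to the pair $(Z^1,Z^0)$, and \eqref{eq:harmonic} give $\dd(Z^1,Z^0)\le Ce_1^2$. In $B_\lambda$ we have $|S_1-\Sr_1(Z^1)|\le\lambda M_1+|\zeta_1|$ and $|Z_2-Z_2^1|\le\lambda M_2+|\zeta_2|$. Thus
\[
\fint_{B_\lambda}\mathsf b(Z,Z^1)\le C\bigl(\lambda+\lambda^{-n}\sqrt\tau\bigr)e_1^2 .
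\]
A second application of Lemma~\ref{lem:mixed} yields
\[
e(Z,B_\lambda)^2\le\fint_{B_\lambda}\dd(Z,Z^1)\le\Bigl(C\delta+C_\delta\bigl(\lambda+\lambda^{-n}\sqrt\tau\bigr)\Bigr)e_1^2 .
\]
None of these constants depends on $\tau$. We conclude by choosing first $\delta$, then $\lambda$, and finally $\tau_0$.
\end{proof}

From now on we fix $\tau\in(0,\tau_0]$, and all constants may depend on $n,N,p,\tau$.

\subsection{A pointwise curvature estimate}
Given $g\in L^2$ and a geodesic ball $B_r(x)\subset\Sigma$, we write
\[
G(x,r)\coloneqq r^{2-n/2}\norm g_{L^2(B_r(x))}.
\]

\begin{proposition}\label{prop:potential}
Given $\psi$ and $E$, there exist $\theta,r_0\in(0,1)$ and $C$ with the following properties. Let $u\in\U_\psi\cap W^{2,p}$ satisfy $\E(u)\le E$ and \eqref{eq:flow}, for some $g\in L^2$.
\begin{enumerate}
\item For every $R\le r_0$ and almost every $x\in\Sigma$,
\begin{equation}\label{eq:potential}
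\jb{\nabla^2u(x)}\le CR^{-n/p}+C\Bigl(\sum_{i=0}^\infty G(x,\theta^iR)\Bigr)^{\frac1{p-1}}.
\end{equation}
\item If $G(x,r)\le\Gamma r^\sigma$ for all $x$ and all $r\le r_0$, with $\sigma>0$, then $\norm u_{C^{2,\alpha}}\le C'$, where $\alpha>0$ and $C'$ depend only on $\psi,E,\Gamma,\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work in finitely many charts, scaled so that each coordinate ball lies in the geodesic ball with the same center and radius. Fix $x$, let $B_r$ be the coordinate ball centered at $x$, and set
\[
e(r)\coloneqq e(D^2u,B_r),\qquad b(r)\coloneqq1+\Bigl(\fint_{B_r}|\W(D^2u)|^2\Bigr)^{1/2},\qquad\gamma\coloneqq1-\frac np .
\]
Note that $e(r)\le b(r)$ and $\fint_{B_r}\jb{D^2u}^p\approx b(r)^2$.

\emph{Step 1: freezing the coefficients.} Let $\xi_0=(x,u(x),Du(x))$, and let $v$ minimize $\int_{B_r}L(\xi_0,D^2v)$ in $u+W_0^{2,p}(B_r)$. Set $\eta\coloneqq u-v$ and $\ell^2\coloneqq\fint_{B_r}\dd(D^2u,D^2v)$. Minimality gives $\fint_{B_r}|D^2\eta|^p\le Cb(r)^2$. By \eqref{eq:W2p} and Morrey's inequality,
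\[
|\xi-\xi_0|+|\eta|+|D\eta|\le Cr^\gamma\qquad\text{in }B_r .
\]
By \eqref{eq:convexL} and the equation for $v$, we have $c\,\ell^2\le\fint_{B_r}L_X(\xi_0,D^2u)D^2\eta$. We subtract the equation for $u$ tested with $\eta$, and use \eqref{eq:growth} and the Poincar\'e inequality. This gives
\begin{equation}\label{eq:comparison}
\begin{split}
\ell^2&\le Cr^\gamma\fint_{B_r}\bigl(\jb{D^2u}^{p-1}|D^2\eta|+\jb{D^2u}^p\bigr)+C\fint_{B_r}|g||\eta|\\
&\le Cr^\gamma b(r)^2+C\,G(x,r)\Bigl(\fint_{B_r}|D^2\eta|^2\Bigr)^{1/2}.
\end{split}
\end{equation}
Let $Y$ attain the minimum in the definition of $e(r)$, so that $b(r)\le C(\jb Y^{p/2}+e(r))$. By \eqref{eq:equiv} and H\"older's inequality,
\begin{gather*}
\jb Y^{p-2}\fint_{B_r}|D^2\eta|^2\le C\fint_{B_r}\bigl(\dd(D^2u,Y)+\dd(D^2v,Y)\bigr)\le C\bigl(e(r)^2+\ell^2\bigr),\\
e(r)^{2-4/p}\fint_{B_r}|D^2\eta|^2\le Ce(r)^{2-4/p}\ell^{4/p}\le C\bigl(e(r)^2+\ell^2\bigr).
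\end{gather*}
The last factor in \eqref{eq:comparison} is therefore at most $Cb(r)^{2/p-1}(e(r)+\ell)$. By Young's inequality, for every $\delta>0$,
\begin{equation}\label{eq:ell}
\ell\le\delta\,e(r)+Cr^{\gamma/2}b(r)+C_\delta\,G(x,r)\,b(r)^{2/p-1}.
\end{equation}

\emph{Step 2: decay of the excess.} Evaluate $P,Q,X_*$ at $\xi_0$. By \eqref{eq:L}, the function
\[
y\mapsto Pv(x+Qy)+\tfrac12X_*(y,y)
\]
solves the model equation. Ellipsoids of bounded eccentricity are comparable to balls, so Proposition~\ref{prop:model} and \eqref{eq:affine} give $e(D^2v,B_{\theta r})\le C\theta^{\alpha_0}e(D^2v,B_r)$ for all $\theta\in(0,1)$. Consequently,
\[
e(\theta r)\le C\theta^{\alpha_0}(e(r)+\ell)+\theta^{-n/2}\ell .
\]
We fix $\theta$ small, and then $\delta$ in \eqref{eq:ell}. Let $e_i,b_i,G_i$ be the values of $e,b,G(x,\cdot)$ at $r_i=\theta^iR$. We obtain
\begin{equation}\label{eq:recursion}
e_{i+1}\le\tfrac12e_i+Cr_i^{\gamma/2}b_i+CG_i\,b_i^{2/p-1},\qquad b_{i+1}\le b_i+\theta^{-n/2}e_i ,
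\end{equation}
where the second estimate is the triangle inequality.

\emph{Step 3: summation.} We may assume that $\mathcal P\coloneqq\sum_iG_i$ is finite. Set $M\coloneqq b_0+\mathcal P^{p'/2}$, so that $\mathcal PM^{2/p-1}\le M$. We claim that $b_l\le CM$ for all $l$. Suppose that $b_l>M$, let $i_0<l$ be the last index before $l$ with $b_{i_0}\le M$, and let $\bar b\coloneqq\max_{i_0<i\le l}b_i$. Then $e_{i_0+1}\le b_{i_0+1}\le CM$. Since $p>2$, summing the first inequality in \eqref{eq:recursion} gives
\[
\sum_{i=i_0+1}^le_i\le2e_{i_0+1}+CR^{\gamma/2}\bar b+C\mathcal PM^{2/p-1}\le CM+CR^{\gamma/2}\bar b .
\]
The second inequality in \eqref{eq:recursion} then gives $\bar b\le CM+CR^{\gamma/2}\bar b$, which proves the claim if $r_0$ is small. Since $b_0\le CR^{-n/2}$, estimate \eqref{eq:potential} follows at Lebesgue points.

Under the assumption in (2), take $R=r_0$. Then $1\le b_i\le C$, and \eqref{eq:recursion} becomes $e_{i+1}\le\frac12e_i+Cr_i^{\min\{\gamma/2,\sigma\}}$. Thus $e(r)\le Cr^\alpha$ for some $\alpha>0$, uniformly in $x$. By Campanato's criterion $\W(D^2u)$ is bounded in $C^\alpha$, and so is $D^2u$.
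\end{proof}

\section{Long-time behavior}

In this section $n\le4$. Until Subsection~\ref{sec:proof}, we consider a smooth solution $u(t)\in\U_\psi$ of \eqref{eq:flow} on an interval $[t_0,t_1]$ of length at most one, with $\E(u(t_0))\le E$. Constants may depend on $\psi$ and $E$, but not otherwise on the solution. We set
\[
k(t)\coloneqq1+K(t),\qquad f(t)\coloneqq1+\norm{z(t)}_{H^2},\qquad\vartheta\coloneqq\Bigl(p-2+\frac{4p}n\Bigr)^{-1}.
\]
The assumption $p>n$ is equivalent to
\begin{equation}\label{eq:subcritical}
(p+2)\,\vartheta<1 .
\end{equation}

\subsection{Evolution of the kinetic energy}

\begin{lemma}\label{lem:Lq}
For every $q\in[2,\infty)$ we have $\norm{\jb{\nabla^2u}}_q\le C_q\,k^\vartheta$.
\end{lemma}

\begin{proof}
By Fubini's theorem, $\int_\Sigma\norm g^q_{L^2(B_r(x))}\,dx\le Cr^n\norm g_2^q$. Hence $\norm{G(\cdot,r)}_q\le Cr^{2-n/2+n/q}k^{1/2}$, and the exponent of $r$ is positive. Taking the $L^q$-norm in \eqref{eq:potential}, we find
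\[
\norm{\jb{\nabla^2u}}_q\le CR^{-n/p}+C_q\bigl(R^{2-n/2}k^{1/2}\bigr)^{\frac1{p-1}} .
\]
For $R=r_0k^{-p\vartheta/n}$, both terms are constant multiples of $k^\vartheta$.
\end{proof}

\begin{lemma}\label{lem:kinetic}
We have $K'+cf^2\le Ck^5$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:flow} in time gives
\begin{equation}\label{eq:linearized}
\int_\Sigma\partial_tg\cdot\eta=-\E''(u)(z,\eta).
\end{equation}
Therefore $K'=-2\E''(u)(z,z)-\int_\Sigma(\partial_tm)z\cdot z$, where $|\partial_tm|\le C|jz|$. By \eqref{eq:growth} and Young's inequality,
\[
\E''(u)(z,z)\geq c\int_\Sigma\jb{\nabla^2u}^{p-2}|\nabla^2z|^2-C\int_\Sigma\jb{\nabla^2u}^p|jz|^2 .
\]
We bound the weight in the first integral from below by one. Using \eqref{eq:GN4}, Lemma~\ref{lem:Lq} and $p\vartheta<1$, we obtain
\[
K'+cf^2\le C+C\norm{\jb{\nabla^2u}^p}_4\norm{jz}_{8/3}^2+C\norm{jz}_4\norm z_{8/3}^2\le Ck^{5/4}f^{3/2}.
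\]
Young's inequality concludes the proof.
\end{proof}

\subsection{Almost monotonicity}
Lemma~\ref{lem:kinetic} loses too much to give a global bound. We recover the loss by comparing the energies at two different times.

\begin{lemma}\label{lem:convexity}
There exists $\beta\in(0,1)$ such that, for $s,t\in[t_0,t_1]$ and $v=u(t)-u(s)$,
\[
\E(u(t))\geq\E(u(s))+\E'(u(s))v-C\bigl(k(s)^\beta\norm v_2^2\bigr)^{p'/2}.
\]
\end{lemma}

\begin{proof}
Write $\xi=ju(s)$ and $X=\nabla^2u(s)$. We apply \eqref{eq:convexL} at the point $\xi+jv$, and then expand $L$ and $L_X$ in their first argument. By \eqref{eq:growth} and \eqref{eq:equiv},
\begin{align*}
L(\xi+jv,X+\nabla^2v)&\geq L(\xi,X)+L_\xi(\xi,X)jv+L_X(\xi,X)\nabla^2v+c\jb X^{p-2}|\nabla^2v|^2+c|\nabla^2v|^p\\
&\qquad-C\jb X^p|jv|^2-C\jb X^{p-1}|jv||\nabla^2v| .
\end{align*}
After using Young's inequality on the last term and integrating, we get
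\begin{equation}\label{eq:taylor}
\E(u(t))\geq\E(u(s))+\E'(u(s))v+c\norm{\nabla^2v}_p^p-C\int_\Sigma\jb X^p|jv|^2 .
\end{equation}
Let $1/q_*=1/2-1/p$. The function $\jb X^p$ is bounded in $L^1$, and its $L^q$-norm is at most $C_qk(s)^{p\vartheta}$ by Lemma~\ref{lem:Lq}. For $q>q_*$, interpolation gives
\[
\norm{\jb X^p}_{q_*}\le Ck(s)^{\beta/2},\qquad\beta\coloneqq(p+2)\,\vartheta\,\frac q{q-1}.
\]
By \eqref{eq:subcritical}, we can fix $q$ so large that $\beta<1$. H\"older's inequality and \eqref{eq:GN} with $(q_0,q_1)=(2,p)$ now yield
\[
C\int_\Sigma\jb X^p|jv|^2\le Ck(s)^{\beta/2}\norm v_2\bigl(\norm{\nabla^2v}_p+\norm v_2\bigr)\le c\norm{\nabla^2v}_p^p+C\bigl(k(s)^{\beta/2}\norm v_2\bigr)^{p'} .
\]
In the last step we used Young's inequality, together with $\norm v_2\le C$ and $p'<2$. Inserting this in \eqref{eq:taylor} proves the lemma.
\end{proof}

\begin{lemma}\label{lem:average}
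There exists $h_0\in(0,1]$ such that
\[
\int_s^{s+h}K\le\frac54\,h\,k(s)\qquad\text{whenever }[s,s+h]\subset[t_0,t_1]\text{ and }h\le h_0 .
\]
\end{lemma}

\begin{proof}
Let $\D$ be the integral, and write $k=k(s)$. By \eqref{eq:dissipation}, $\D=\E(u(s))-\E(u(s+h))\le E$, so we may assume that $kh\le E$. Let $v=u(s+h)-u(s)$. By \eqref{eq:m}, \eqref{eq:flow} and the Cauchy--Schwarz inequality,
\[
\norm v_2^2\le\tfrac{20}{19}\,h\D,\qquad-\E'(u(s))v\le\bigl(\tfrac{21}{20}k\bigr)^{1/2}\norm v_2 .
\]
Moreover, $k^\beta h\D\le\min\{kh\D,\,E^{1+\beta}h^{1-\beta}\}$. Lemma~\ref{lem:convexity} therefore gives
\[
\D\le\Bigl(\sqrt{21/19}+Ch^{(1-\beta)(p'-1)/2}\Bigr)(kh\D)^{1/2}.
\]
For small $h$, the first factor is less than $\sqrt{5/4}$.
\end{proof}

\begin{proposition}\label{prop:K}
For every $\delta>0$ we have $K\le C_\delta$ on $[t_0+\delta,t_1]$.
\end{proposition}

\begin{proof}
Fix $t\geq t_0+\delta$, let $h_1=\min\{h_0,\delta\}$, and set $\D(h)\coloneqq\int_{t-h}^tK$ for $h\le h_1$. Lemma~\ref{lem:average} reads $\D\le\frac54h(1+\D')$, that is,
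\[
\bigl(h^{-4/5}\D(h)\bigr)'\geq-h^{-4/5}.
\]
Integrating from $h$ to $h_1$ and using $\D(h_1)\le E$, we get $\D(h)\le C_\delta h^{4/5}$. Hence there exists $s\in[t-h,t]$ with $k(s)\le C_\delta h^{-1/5}$. By Lemma~\ref{lem:kinetic} we have $(k^{-4})'\geq-C$, and so
\[
k(t)^{-4}\geq C_\delta^{-4}h^{4/5}-Ch .
\]
The right-hand side is positive for a sufficiently small $h$, which can be chosen independently of $t$.
\end{proof}

\subsection{Curvature estimates}
For $n\le3$, the next statement follows at once from Propositions~\ref{prop:potential} and~\ref{prop:K}. The proof below also covers $n=4$, where the bound on $K$ controls each term of the series in \eqref{eq:potential} but not its sum.

\begin{proposition}\label{prop:holder}
For every $\delta>0$ there exist $\alpha>0$ and $C_\delta$ such that $\norm{u(t)}_{C^{2,\alpha}}\le C_\delta$ on $[t_0+\delta,t_1]$.
\end{proposition}

\begin{proof}
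In this proof constants may depend on $\delta$. On $[t_0+\delta/2,t_1]$, Proposition~\ref{prop:K} and Lemmas~\ref{lem:Lq} and~\ref{lem:kinetic} give
\begin{equation}\label{eq:known}
K\le C,\qquad\norm{\jb{\nabla^2u}}_q\le C_q,\qquad\int f^2\,dt\le C .
\end{equation}
Choose $s_0\in[t_0+\delta/2,t_0+\delta]$ with $f(s_0)\le C$, and set
\[
I\coloneqq[s_0,t_1],\qquad\Lambda\coloneqq\max_{\Sigma\times I}\jb{\nabla^2u},\qquad\Omega\coloneqq\Lambda^{p-2}.
\]
These numbers are finite because $u$ is smooth. No constant below depends on them.

\emph{Step 1: a reverse H\"older inequality.} Let $s<t$ belong to $I$, and let $w=z(t)-z(s)$. Expanding the square gives
\[
\int_\Sigma m(t)w\cdot w=K(t)-K(s)-2\int_\Sigma\bigl(g(t)-g(s)\bigr)\cdot z(s)+\int_\Sigma\bigl(m(t)-m(s)\bigr)z(s)\cdot z(s).
\]
By Lemma~\ref{lem:kinetic}, $K(t)-K(s)\le-c\int_s^tf^2+C(t-s)$. At every time in $I$, \eqref{eq:growth}, \eqref{eq:GN4} and \eqref{eq:known} give
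\[
|\E''(u)(z,\eta)|\le C\Omega\norm z_{H^2}\norm\eta_{H^2},\qquad\int_\Sigma|\partial_tm||\eta|^2\le C\norm{jz}_4\norm\eta_4\norm\eta_2 .
\]
We take $\eta=z(s)$, integrate from $s$ to $t$, and use \eqref{eq:linearized}. Since $f\geq1$, we obtain a constant $C_*\geq1$ such that
\begin{equation}\label{eq:reverse}
\norm{z(t)-z(s)}_2^2+\int_s^tf^2\le C_*\Omega\,f(s)\int_s^tf .
\end{equation}

\emph{Step 2: higher integrability in time.} Let $\lambda\geq\lambda_0\coloneqq f(s_0)$. Each component of $\{t\in I:f(t)>\lambda\}$ is an interval, and $f=\lambda$ at its left endpoint. Summing \eqref{eq:reverse} over the components, we get
\[
\int_{\{f>\lambda\}}f^2\le C_*\Omega\,\lambda\int_{\{f>\lambda\}}f .
\]
Let $\varepsilon\coloneqq(2C_*\Omega)^{-1}$. We multiply by $\varepsilon\lambda^{\varepsilon-1}$ and integrate over $\lambda>\lambda_0$, which gives
\[
\int_{\{f>\lambda_0\}}f^2\bigl(f^\varepsilon-\lambda_0^\varepsilon\bigr)\le\frac12\int_{\{f>\lambda_0\}}f^{2+\varepsilon}.
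\]
Hence $\int_If^{2+\varepsilon}\le2\lambda_0^\varepsilon\int_If^2\le C$. By H\"older's inequality,
\begin{equation}\label{eq:timeMorrey}
\int_{I'}f^2\le Ch^{\varepsilon/3}\qquad\text{for every interval }I'\subset I\text{ of length at most }h\le1 .
\end{equation}

\emph{Step 3: decay in space.} Fix $t\in I$ and $r\le r_0$, and let $h=r^2$. There exists $s\in I\cap[t-h,t]$ with $hf(s)^2\le Ch^{\varepsilon/3}$. Indeed, this follows from \eqref{eq:timeMorrey} if $t-h\geq s_0$, and otherwise we take $s=s_0$. By \eqref{eq:reverse} and \eqref{eq:timeMorrey},
\[
\norm{z(t)-z(s)}_2^2\le C\Omega f(s)\,h^{1/2}\Bigl(\int_s^tf^2\Bigr)^{1/2}\le C\Omega\,h^{\varepsilon/3}.
\]
Since $n\le4$, at time $t$ we have
\begin{equation}\label{eq:spaceMorrey}
G(x,r)\le C\norm{z(t)-z(s)}_2+Cr^{2-n/4}\norm{z(s)}_4\le C\sqrt\Omega\,r^{\varepsilon/3}+Crf(s)\le C\sqrt\Omega\,r^{\varepsilon/3}.
\end{equation}

\emph{Step 4: conclusion.} We also know that $G(x,r)\le C$, by \eqref{eq:known}. Therefore
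\[
\sum_{i=0}^\infty G(x,\theta^ir_0)\le C\sum_{i=0}^\infty\min\bigl\{1,\sqrt\Omega\,\theta^{i\varepsilon/3}\bigr\}\le\frac C\varepsilon\log(2\Omega)\le C\Omega\log(2\Omega).
\]
Inserting this in \eqref{eq:potential} and taking the maximum over $\Sigma\times I$, we find
\[
\Lambda^{p-1}\le C+C\Lambda^{p-2}\log(2\Lambda).
\]
Thus $\Lambda\le C$. It follows that $\Omega$ and $1/\varepsilon$ are bounded, and \eqref{eq:spaceMorrey} allows us to apply Proposition~\ref{prop:potential}(2).
\end{proof}

\begin{theorem}\label{thm:apriori}
For every $\delta>0$ and $l\in\mathbb N$ we have $\norm{u(t)}_{C^l}\le C(\psi,E,\delta,l)$ on $[t_0+\delta,t_1]$.
\end{theorem}

\begin{proof}
On $[t_0+\delta/2,t_1]$, the solution is bounded in $C^{2,\alpha}$ and is Lipschitz in time with values in $L^2$. By interpolation, $ju$ and $\nabla^2u$ are H\"older continuous in space and time, with uniform bounds. The same is then true of the coefficient $\mathcal A$ in \eqref{eq:system}, while $|\mathcal B|\le C(1+|\nabla^3u|^2)$.

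We apply \eqref{eq:GN}, with $(q_0,q_1)=(\infty,q)$, to the difference between $\nabla^2u$ and its mollification at scale $\varrho$. This difference is $O(\varrho^\alpha)$ in $L^\infty$, so at each time
\[
\norm{\mathcal B}_q\le C+C\norm{\nabla^3u}_{2q}^2\le C\varrho^\alpha\norm u_{W^{4,q}}+C_\varrho .
\]
Let $\chi(t)$ be a cutoff that vanishes at $t_0+\delta/2$ and equals one after $t_0+3\delta/4$. We apply \eqref{eq:Lq} to $\chi u$, for which the right-hand side of the equation is $\chi\mathcal B+\chi'u$. For small $\varrho$ the highest-order term can be absorbed. Hence $\partial_t(\chi u)$ and $\nabla^4(\chi u)$ are bounded in $L^q$ for every finite $q$. For large $q$, the parabolic Sobolev embedding bounds $\nabla^3u$, and thus $\mathcal B$, in a H\"older space. Repeated use of the interior Schauder estimates gives the claim.
\end{proof}

\subsection{Global existence and convergence}\label{sec:proof}

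We use the following form of the \L ojasiewicz--Simon inequality \cite[Theorem 2]{FM20}. Let $\mathcal X\subset\widetilde{\mathcal X}\subset\mathcal X^*$ be continuous embeddings of Banach spaces such that the induced bilinear form on $\mathcal X$ is definite. Let $\E$ be a $C^2$ function near $0\in\mathcal X$ whose gradient $\mathcal M$ is an analytic map into $\widetilde{\mathcal X}$. If $\mathcal M(0)=0$ and $\mathcal M'(0)$ is Fredholm of index zero, then there exists $\omega\in[1/2,1)$ such that
\begin{equation}\label{eq:LS}
|\E(u)-\E(0)|^\omega\le C\norm{\mathcal M(u)}_{\widetilde{\mathcal X}}\qquad\text{for }u\text{ near }0\text{ in }\mathcal X.
\end{equation}
When $\psi$ is a smooth critical point, this applies with $\mathcal X=H^7$, $\widetilde{\mathcal X}=H^3$ and the $L^2$ pairing. Indeed, $H^3$ is an algebra for $n\le4$, the energy density is an analytic function of the first two derivatives of the immersion, and $\mathcal M'(0)$ is elliptic of order four and formally self-adjoint. Along the flow we have $\mathcal M(u)=-g$.

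\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Let $\varphi_t$ be the maximal solution, let $E=\E(\varphi_0)$, and choose $t_i\to T_{\max}$. By Lemmas~\ref{lem:reference} and~\ref{lem:persistence}, along a subsequence there are $\psi$ and $h_*$ such that a translate of $\varphi_t$ is a graph in $\U_\psi$ for $t\in[t_i,t_i+h_*]\cap[0,T_{\max})$.

Suppose that $T_{\max}<+\infty$, and fix $i$ with $t_i+h_*>T_{\max}$. By Theorem~\ref{thm:apriori}, all derivatives of $u$ stay bounded as $t\to T_{\max}$. The flow thus extends smoothly to $T_{\max}$ and can be restarted, which contradicts maximality. Hence $T_{\max}=+\infty$.

Since $\int_0^\infty K\le E$, there are $s_i\in[t_i+h_*/2,t_i+h_*]$ with $K(s_i)\to0$. By Theorem~\ref{thm:apriori}, a subsequence of the translated and reparametrized immersions $\varphi_{s_i}$ converges smoothly to a critical point. From now on, $\psi$ denotes this critical point and $h_*$ the corresponding constant. Then $\E(\varphi_t)$ decreases to $\E(\psi)$, and a translate of $\varphi_{s_i}$ is the graph of a normal field $u_i$ that tends to zero smoothly.

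Fix a large $i$, and write the translated flow as $\psi+u(t)$ with $u(s_i)=u_i$. At time $s_i'\coloneqq s_i+h_*/2$ we have
\[
\norm{u(s_i')}_2\le\norm{u_i}_2+C\bigl(\E(\varphi_{s_i})-\E(\psi)\bigr)^{1/2},
\]
which tends to zero as $i\to\infty$. For $t\geq s_i'$, and as long as $u$ stays in $\U_\psi$, Theorem~\ref{thm:apriori} bounds all derivatives of $u(t)$ independently of $t$ and $i$. By interpolation, there is $\sigma>0$ such that $\norm{u(t)}_2\le\sigma$ implies both $|u(t)|_\psi\le\varepsilon_0/2$ and \eqref{eq:LS}. Fix $\omega'\in(\omega,1)$. Interpolation also gives $\norm g_{H^3}\le C\norm g_2^{\omega/\omega'}$. Thus $(\E(u)-\E(\psi))^{\omega'}\le CK^{1/2}$, and
\[
-\frac d{dt}\bigl(\E(u)-\E(\psi)\bigr)^{1-\omega'}\geq c\,K^{1/2}\geq c\norm{\partial_tu}_2
\]
as long as $\norm u_2\le\sigma$. Here we assume $\E(u)>\E(\psi)$, since otherwise the flow is stationary from then on. The length of the trajectory in $L^2$ is therefore at most $C(\E(\varphi_{s_i})-\E(\psi))^{1-\omega'}$. If $i$ is large, $\norm u_2$ never reaches $\sigma$, and $u(t)$ converges in $L^2$ as $t\to+\infty$. The convergence is smooth by the uniform bounds, and the limit is critical because $K$ is integrable in time.
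\end{proof}

\begin{remark}\label{rmk:spheres}
A round sphere of radius $r$ has energy $\frac1p|\mathbb S^n|\,r^{n-p}(r^2+c_0)^{p/2}$, with $c_0=n^2+\tau n$. It stays round along the flow. If $1<p\le n$, its radius satisfies $\dot r\le-r^{1-p}(r^2+c_0)^{p/2-1}$ and vanishes in finite time.
\end{remark}

\begin{remark}\label{rmk:tau}
The smallness of $\tau$ is used only in Proposition~\ref{prop:model}. Theorem~\ref{thm:flow} would therefore hold for $\int(1+|A|^2)^{p/2}$ if the same excess decay were known for the equation $\dv\dv(\jb{D^2v}^{p-2}D^2v)=0$. Moreover, adding a positive constant to $F$ affects none of the arguments. Hence the theorem also holds for the fourth-order perturbations $\mathrm{Area}+\epsilon\,\E$ of the area functional, for every $\epsilon>0$.
\end{remark}

\section{Application to critical points and minimizers}

We now drop the restriction $n\le4$.

\begin{proof}[Proof of Theorem~\ref{thm:minimizers}]
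Let $\varphi$ be a $W^{2,p}$ critical point. Applying Lemma~\ref{lem:reference} to the constant sequence, we may write $\varphi=\psi+u$ with $u\in\U_\psi\cap W^{2,p}$ and $\E'(u)=0$. Proposition~\ref{prop:potential}(2), with $g=0$, gives $u\in C^{2,\alpha}$. In coordinates, the difference quotients of $u$ are bounded in $C^{1,\alpha}$. They solve linear, strongly elliptic systems of order four in divergence form, whose coefficients and data are bounded in $C^\alpha$. The Schauder estimates for such systems \cite{Mor66} bound them locally in $C^{2,\alpha}$. Hence $u\in C^{3,\alpha}$, and by iteration $u$ is smooth.

Now let $\varphi_i$ be a minimizing sequence of smooth immersions in a regular homotopy class. By Lemma~\ref{lem:reference}, after translations and along a subsequence, $\varphi_i\circ\chi_i=\psi+u_i$ for smooth diffeomorphisms $\chi_i$, with $|u_i|_\psi\le\varepsilon_0/2$. By \eqref{eq:W2p}, we may assume that $u_i$ converges to some $u\in\U_\psi$, weakly in $W^{2,p}$ and strongly in $C^1$. Since $L$ is convex in $X$, the energy $\E(u)$ does not exceed the infimum over the class.

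The set $\U_\psi$ is convex. Thus, for every smooth $w\in\U_\psi$, the immersion $(\psi+w)\circ\chi_1^{-1}$ is regularly homotopic to $\varphi_1$, and so $\E(w)\geq\E(u)$. By density, $u$ minimizes $\E$ in $\U_\psi\cap W^{2,p}$. It is therefore critical, and smooth by the first part of the proof. The immersion $(\psi+u)\circ\chi_1^{-1}$ is the required minimizer.
\end{proof}

\end{document}
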